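\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A'}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corD}{Corollary D'}
\newtheorem*{Cowenthm}{Cowen's Theorem}
\newtheorem*{Classthm}{Classification Theorem}
\newtheorem*{Marglem}{Margulis Lemma}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\clC}{\overline \C}
\newcommand{\PP}{\mathcal P}
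\newcommand{\bd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Univalent absorbing domains and the types of holomorphic self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic self-map of a hyperbolic plane domain or Riemann surface, whose orbits leave every compact set and do not converge to a puncture. For plane domains, Bara\'nski, Fagella, Jarque and Karpi\'nska characterized the maps of parabolic~I type and constructed simply connected absorbing domains for them. We show that, whatever its type, $f$ is conformally conjugate on a nice absorbing domain to an automorphism of a canonical surface. The absorbing domain can be chosen simply connected if and only if all lifts of $f$ have the same multiplier. For plane domains we characterize all three types by the behaviour of a single orbit, which solves a problem posed by these authors. Finally, we show that all the resulting planar models occur in Baker domains of meromorphic maps.
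\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the iterates $f^n$ of a holomorphic map
\[
f:U\to U,
\]
where $U$ is a hyperbolic domain in $\C$ or, more generally, a hyperbolic Riemann surface. The case of the upper half-plane $\HH$ was settled by Baker and Pommerenke \cite{BP,P} and Cowen \cite{cowen}. A holomorphic map $g:\HH\to\HH$ without fixed points is conformally conjugate, on a domain that absorbs all its orbits, to a M\"obius map $T:\Omega\to\Omega$ of one of three kinds:
\begin{itemize}
\item $\Omega=\C$ and $T(\omega)=\omega+1$ (parabolic~I type),
\item $\Omega=\HH$ and $T(\omega)=\omega\pm1$ (parabolic~II type),
\item $\Omega=\HH$ and $T(\omega)=\alpha\omega$ with $\alpha>1$ (hyperbolic type).
\end{itemize}
We call $\alpha=\alpha(g)$ the \emph{multiplier} of $g$, and put $\alpha(g)=1$ in the parabolic cases.

For multiply connected $U$, one studies the lifts $g:\HH\to\HH$ of $f$ by a universal covering. In this way Marden and Pommerenke \cite{MP} and Bonfert \cite{bonfert} obtained semi-conjugacies of $f$ to automorphisms. K\"onig \cite{konig} recovered the full half-plane picture for plane domains with $f^n\to\infty$, provided that every closed curve in $U$ is \emph{eventually contractible}, that is, its image under some $f^n$ is contractible in $U$. This holds in Baker domains of meromorphic maps with finitely many poles. Without this assumption, Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk1} constructed nice absorbing domains on which $f$ is locally univalent.

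\begin{defn*}[{\bf Nice absorbing domain}]
A domain $W\subset U$ is \emph{absorbing} for $f$ if $f(W)\subset W$ and each compact subset of $U$ is mapped into $W$ by some iterate. It is \emph{nice} if, with closures taken in $U$,
\[
f^n(\overline W)=\overline{f^n(W)}\subset f^{n-1}(W)\quad(n\ge1),\qquad \bigcap_{n\ge1}f^n(\overline W)=\emptyset.
\]
When $U\subset\C$ and $f^n\to\infty$ we also require, as in \cite{bfjk2}, that $\overline W$ be closed in $\C$.
\end{defn*}

In \cite{bfjk2} the same authors proved, for plane domains, that parabolic~I type is equivalent to $\varrho_U(f^{n+1}(z),f^n(z))\to0$, where $\varrho_U$ is the hyperbolic distance. They showed that in this case a nice simply connected absorbing domain exists if $f^n\to\infty$ and $\infty$ is not an isolated boundary point, and they gave counterexamples outside this type. They asked for a dynamical characterization of all three types. We treat these questions for the following class of maps.

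\begin{defn*}[{\bf Properly escaping map}]
The map $f$ is \emph{properly escaping} if its orbits leave every compact subset of $U$ and none of them converges to a puncture of $U$.
\end{defn*}

The punctures of a plane domain are the isolated points of its boundary in $\clC$. Thus the class contains all maps covered by \cite[Theorem B]{bfjk2}, in particular every transcendental meromorphic map restricted to an invariant Baker domain. It also contains all maps covered by \cite[Theorem A]{bfjk2}, apart from automorphisms of finite order and rotations of annuli.

\begin{thmA}
Let $U$ be a hyperbolic Riemann surface and let $f:U\to U$ be properly escaping. Then there exist a Riemann surface $X$, a conformal automorphism $S$ of $X$, a holomorphic map $\Psi:U\to X$ with $\Psi\circ f=S\circ\Psi$, and a nice absorbing domain $W$ for $f$, such that:
\begin{itemize}
\item[$(a)$] $\Psi$ and $f$ are univalent on $W$,
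\item[$(b)$] $\Psi(W)$ is absorbing in $X$ for $S$,
\item[$(c)$] a closed curve in $W$ is contractible in $W$ if and only if it is eventually contractible in $U$.
\end{itemize}
The triple $(X,S,\Psi)$ is unique up to conformal isomorphism, and $X$ is either $\C$ or hyperbolic. If $U\subset\C$, then one can take $X\subset\C$ and either $S(x)=x+1$ or $S(x)=\lambda x$ with $|\lambda|>1$.
\end{thmA}

We call $(X,S)$ the \emph{model} of $f$. Adding the classical cases gives a statement with no assumption on the orbits.

\begin{corA}
A non-constant holomorphic self-map of a hyperbolic Riemann surface $U$ is univalent on some absorbing domain if and only if its iterates do not converge to a superattracting fixed point, lying in $U$ or at a puncture of $U$.
\end{corA}

Next we decide when $W$ is simply connected. We use the metric of curvature $-1$ and the \emph{steps}
\[
\sigma_k(z)=\lim_{n\to\infty}\varrho_U(f^{n+k}(z),f^n(z)),\qquad k\ge1.
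\]
The limits exist by the Schwarz--Pick Lemma.

\begin{thmB}
Let $U$ be a hyperbolic Riemann surface and let $f:U\to U$ be properly escaping. The following are equivalent:
\begin{itemize}
\item[$(a)$] $f$ has a simply connected absorbing domain,
\item[$(b)$] $X$ and the nice absorbing domain $W$ in Theorem~A are simply connected,
\item[$(c)$] all lifts of $f$ have the same multiplier,
\item[$(d)$] the multipliers of the lifts of $f$ are bounded,
\item[$(e)$] $\sigma_1$ is real-analytic on $U$.
\end{itemize}
Whether or not these hold, every closed curve on which $\sigma_1<2\log(1+\sqrt2)$ is eventually contractible. This becomes false, even for Baker domains, if $<$ is replaced by $\le$.
\end{thmB}

Theorem B of \cite{bfjk2} is the case $\sigma_1\equiv0$. Its conclusion now holds whenever all lifts are parabolic, of either kind.

Some care is needed in speaking of the type of $f$. In \cite{bfjk2} it is defined as the type of an arbitrary lift. This is unambiguous for parabolic~I type, but in general the type depends on the lift. Betsakos, Christodoulou and Zarvalis \cite{BCZ} recently determined which lifts of the translation $z\mapsto z+1$ on a forward invariant plane domain are parabolic, and exhibited lifts of two different types on the complement of a translate of $\Z$. We therefore adopt the following convention.

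\begin{defn*}[{\bf Type}]
A properly escaping map is of \emph{parabolic~I type} if all its lifts are, of \emph{parabolic~II type} if at least one lift is, and of \emph{hyperbolic type} if all its lifts are.
\end{defn*}

Exactly one of these cases occurs (Lemma~\ref{lem:lifts}). For $U\subset\C$ put
\[
q(z)=\frac{|f(z)-z|}{\dist(z,\bd U)}.
\]

\begin{thmC}
Let $U\subset\C$ be a hyperbolic domain, let $f:U\to U$ be properly escaping, and let $z$ be any point of $U$. Then:
\begin{itemize}
\item[$(a)$] $f$ is of parabolic~I type $\iff\sigma_k(z)-2\log k\to-\infty\iff X=\C$;
\item[$(b)$] $f$ is of parabolic~II type $\iff$ the sequence $\sigma_k(z)-2\log k$ is bounded $\iff S(x)=x+1$, $X\ne\C$ and $X$ contains a half-plane;
\item[$(c)$] $f$ is of hyperbolic type $\iff\sigma_k(z)-2\log k\to+\infty$.
\end{itemize}
Moreover:
\begin{itemize}
\item[$(d)$] $f$ is of parabolic~I type $\iff\sigma_1$ is bounded on $U\iff\limsup_{n\to\infty}q\circ f^n$ is bounded on $U$;
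\item[$(e)$] $f$ is of parabolic type $($I or II\/$)$ $\iff\varrho_U(f(\zeta),\zeta)\to0$ as $\zeta$ runs along some curve $[0,\infty)\to U\iff q\to0$ along some such curve.
\end{itemize}
\end{thmC}

Together with Theorem B$(e)$, which separates the case where all lifts are of parabolic~II type, this determines the set of types of the lifts dynamically. Our last theorem shows that the list of planar models cannot be shortened. (The model $X=\C$ is realized by Fatou's map $z+1+e^{-z}$.)

\begin{thmD}
Let $S(x)=x+1$ or $S(x)=\lambda x$ with $|\lambda|>1$, and let $X\subset\C$ be any hyperbolic domain with $S(X)=X$. Then there is a transcendental meromorphic map
\[
f(z)=S(z)+\sum_{p\in\PP}\frac{a_p}{(z-p)^2}
\]
with an invariant Baker domain $U$ such that $(X,S)$ is the model of $f|_U$. The number of poles in $\{|z|<r\}$ can be made to grow arbitrarily slowly with $r$. If $X$ is the interior of its closure, then one can also arrange that $\Psi:U\to X$ is a conformal isomorphism.
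\end{thmD}

In particular, no growth restriction on the number of poles can replace finiteness in K\"onig's theorem, and a meromorphic map can be univalent on an infinitely connected Baker domain. Theorem D also shows that the sufficient condition $\inf\sigma_1>0$ for hyperbolic type from \cite{bfjk2} is not necessary, which answers another question asked there (Remark~\ref{rem:question}).

The space of grand orbits of $f$ in $U$ is the Riemann surface $X/\langle S\rangle$. For Baker domains of entire maps it is a cylinder, see Fagella and Henriksen \cite{FH}.

\begin{corD}
A Riemann surface is the space of grand orbits of an invariant Baker domain of a transcendental meromorphic map if and only if it is non-compact, not simply connected, and of genus at most one.
\end{corD}

The semi-conjugacy in Theorem A goes back to \cite{MP,bonfert}. We construct it again because we need its finer properties; what we add is the domain $W$. The description of a model as a direct limit, and the use of the steps $\sigma_k$, follow Cowen \cite{cowen} and Arosio and Bracci \cite{AB}. Injectivity radii along orbits and limits of deck groups were used for wandering domains by Ferreira and Rempe \cite{FR}. The form of the maps in Theorem D is taken from the examples in \cite{bfjk2}.

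Section~\ref{sec:back} collects the results that we quote. Theorems A, B and C are proved in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}, and the Baker domains are constructed in Section~\ref{sec:ex}.

\section{Background}\label{sec:back}

We write $\varrho_U(\cdot,\cdot)$ for the hyperbolic distance, $\varrho_U(\cdot)$ for the hyperbolic density of a plane domain, and set $\varrho_\C\equiv0$. Holomorphic maps do not increase these distances. The Euclidean disc with centre $x$ and radius $r$ is $\D(x,r)$. We often omit the sign $\circ$.

\begin{Cowenthm}[{\cite[Theorem 3.2]{cowen}}]
Let $g:\HH\to\HH$ be holomorphic and without fixed points. There exist $\Omega$ and $T$ as in Section~\ref{sec:intro}, a holomorphic map $\varphi:\HH\to\Omega$ with $\varphi g=T\varphi$, and an absorbing domain $V$ for $g$, such that $\varphi$ is univalent on $V$ and $\varphi(V)$ is absorbing in $\Omega$ for $T$.
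\end{Cowenthm}

\begin{Classthm}[{\cite[Theorem 5.2]{milnor}}]
A holomorphic self-map $f$ of a hyperbolic Riemann surface satisfies one of the following: its iterates converge to an attracting fixed point; it is an automorphism of finite order; it is an irrational rotation of a disc, a punctured disc or an annulus; or $f^n(K)\cap K=\emptyset$ for every compact $K$ and all large $n$.
\end{Classthm}

We need some facts about a torsion-free Fuchsian group $\Gamma$, see \cite{beardon}. The stabilizer of a point of $\bd\HH\cup\{\infty\}$ is cyclic, so each non-trivial element lies in a unique maximal cyclic subgroup. Commuting non-trivial elements have the same fixed points. If $w\mapsto w+1$ generates the stabilizer of $\infty$, then $\{\Im w>1\}$ is disjoint from its images under the elements outside this stabilizer, and it projects onto a neighbourhood of a puncture of $\HH/\Gamma$. Every puncture arises in this way, after conjugation. For every automorphism $M$ of $\HH$, all $w,w'\in\HH$ and $k>0$,
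\begin{equation}\label{eq:disp}
\sinh\frac{\varrho_\HH(w',Mw')}2\le e^{\varrho_\HH(w,w')}\sinh\frac{\varrho_\HH(w,Mw)}2,\qquad
\sinh\frac{\varrho_\HH(w,w+k)}2=\frac k{2\Im w}.
\end{equation}
Throughout the paper,
\[
\mu=2\log(1+\sqrt2),\qquad\text{so that }\sinh(\mu/2)=1.
\]

\begin{Marglem}[{sharp form, \cite{yamada}; see also \cite{he}}]
The elements of a torsion-free Fuchsian group that move a given point of $\HH$ by less than $\mu$ lie in one cyclic subgroup.
\end{Marglem}

\begin{thm}[Hempel \cite{hempel}]\label{thm:hempel}
There is a constant $C_0=4.37\ldots$ such that
\[
\varrho_{\C\setminus\{0,1\}}(w)\ge\frac1{|w|\,(C_0+|\log|w||)}.
\]
\end{thm}

\begin{thm}[Koebe, Maskit \cite{maskit}]\label{thm:maskit}
A Riemann surface all of whose relatively compact subdomains embed in $\C$ is isomorphic to a domain in $\clC$ whose conformal automorphisms are all M\"obius maps.
\end{thm}

We also use Rad\'o's theorem (a continuous function that is holomorphic off its zero set is holomorphic) and the existence of a smooth strictly subharmonic exhaustion function on every non-compact Riemann surface.

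\section{Univalent absorbing domains: Proof of Theorem A}\label{sec:A}

\begin{defn*}[{\bf Model}]
A \emph{model} for $f:U\to U$ consists of a Riemann surface $X$, an automorphism $S$ of $X$ and a holomorphic map $\Psi:U\to X$, such that
\begin{itemize}
\item[(M1)] $\Psi f=S\Psi$,
\item[(M2)] $X=\bigcup_{n\ge0}S^{-n}\Psi(U)$,
\item[(M3)] $\Psi(z)=\Psi(z')$ if and only if $f^n(z)=f^n(z')$ for some $n$.
\end{itemize}
\end{defn*}

The triple $(\Omega,T,\varphi)$ in Cowen's Theorem is a model for $g$. Likewise, any triple with the properties $(a)$ and $(b)$ of Theorem A is a model for $f$.

\begin{lem}\label{lem:unique}
Let $(X,S,\Psi)$ be a model for $f$.
\begin{itemize}
\item[$(a)$] If $(X',S',\Psi')$ is another one, there is an isomorphism $J:X\to X'$ with $J\Psi=\Psi'$ and $JS=S'J$.
\item[$(b)$] Let $\tau,\tau'$ be holomorphic maps from an open subset $N$ of a Riemann surface into $U$, with $\Psi\tau=\Psi\tau'$. If $K\subset N$ is compact or connected, then $f^m\tau=f^m\tau'$ on $K$ for all large $m$.
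\end{itemize}
\end{lem}

\begin{proof}
$(a)$ By (M1)--(M3), the formula $J(S^{-n}\Psi(z))=S'^{-n}\Psi'(z)$ defines a bijection with the required relations. The map $\Psi$ is non-constant by (M2), so it is locally a power map in suitable charts. Hence $J$ is holomorphic.

$(b)$ By (M3), each component of $N$ is covered by the increasing sets $\{f^m\tau=f^m\tau'\}$. One of them is uncountable in that component, so it contains the whole component. The set $K$ meets only finitely many components.
\end{proof}

From now until the end of Section~\ref{sec:C}, $f$ is properly escaping, except in the proof of Corollary A'. Fix a universal covering $\pi:\HH\to U$ with deck group $\Gamma$, and a lift $g$ of $f$. It has no fixed points, so Cowen's Theorem provides $\Omega,T,\varphi,V$. Let $\psi=(\varphi|_V)^{-1}$, and let $\theta:\Gamma\to\Gamma$ be the homomorphism defined by $g\gamma=\theta(\gamma)g$. Put
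\[
\ell(\pi(w))=\inf\{\varrho_\HH(w,\gamma w):\gamma\in\Gamma\setminus\{\id\}\}\in(0,\infty].
\]

\begin{lem}\label{lem:thick}
For every $z\in U$ we have $\limsup_{n\to\infty}\ell(f^n(z))>0$.
\end{lem}

\begin{proof}
Suppose that $\ell(f^n(z))\to0$. Join consecutive points of the orbit by arcs of length at most $\varrho_U(z,f(z))$, and lift the resulting curve to $\eta:[0,\infty)\to\HH$. By \eqref{eq:disp}, $\ell(\pi\eta(t))\to0$. So for large $t$ some non-trivial elements of $\Gamma$ move $\eta(t)$ by less than $\mu$, and they all lie in one maximal cyclic subgroup. This subgroup is locally constant in $t$, so it equals a fixed group $\langle P\rangle$. If $P$ were hyperbolic, its translation length would bound $\ell(\pi\eta(t))$ from below. Hence we may assume that $P(w)=w+1$. Then $\Im\eta(t)\to\infty$, so the orbit converges to a puncture, a contradiction.
\end{proof}

\begin{prop}\label{prop:model}
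There is a homomorphism $\gamma\mapsto\hat\gamma$ from $\Gamma$ onto a group $\hat\Gamma$ of automorphisms of $\Omega$, with $\varphi\gamma=\hat\gamma\varphi$, such that
\[
G=\bigcup_{n\ge0}T^{-n}\hat\Gamma T^n
\]
is a group normalized by $T$. It is trivial if $\Omega=\C$, and is a torsion-free Fuchsian group if $\Omega=\HH$. Let $\Pi:\Omega\to X=\Omega/G$ be the projection, and define $S$ and $\Psi$ by $S\Pi=\Pi T$ and $\Psi\pi=\Pi\varphi$. Then $(X,S,\Psi)$ is a model for $f$. A closed curve in $U$ is eventually contractible if and only if its image under $\Psi$ is contractible in $X$, and
\begin{equation}\label{eq:dist}
\lim_{n\to\infty}\varrho_U(f^n(z),f^n(z'))=\varrho_X(\Psi(z),\Psi(z')),\qquad z,z'\in U.
\end{equation}
\end{prop}

\begin{proof}
Every point of $\Omega$ has the form $T^{-n}\varphi(w)$. Set
\[
\hat\gamma(T^{-n}\varphi(w))=T^{-n}\varphi(\theta^n(\gamma)w).
\]
The right side does not change when $(n,w)$ is replaced by $(n+1,g(w))$. By (M3) for $\varphi$, two pairs representing the same point become equal after such replacements, so $\hat\gamma$ is well defined. On $T^{-n}\varphi(V)$ it equals $T^{-n}\varphi\,\theta^n(\gamma)\psi T^n$, so it is holomorphic. The formula shows that $\gamma\mapsto\hat\gamma$ is a homomorphism, that $\varphi\gamma=\hat\gamma\varphi$, and that $\widehat{\theta(\gamma)}=T\hat\gamma T^{-1}$. Hence the union defining $G$ is increasing and $TGT^{-1}=G$.

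If $\hat\gamma$ fixes $T^{-n}\varphi(w)$, then $\theta^{n+m}(\gamma)$ fixes $g^m(w)$ for some $m$, so $\theta^{n+m}(\gamma)=\id$ and therefore $\hat\gamma=\id$. Thus $G$ acts freely, and
\begin{equation}\label{eq:ker}
\hat\gamma=\id\iff\theta^n(\gamma)=\id\ \text{ for some }n.
\end{equation}

We claim that for $\omega,\omega'\in\Omega$,
\begin{equation}\label{eq:dist0}
\varrho_\HH(\psi T^n\omega,\psi T^n\omega')\to\varrho_\Omega(\omega,\omega').
\end{equation}
The left side is at least the right side, by the Schwarz--Pick Lemma for $\varphi$. If $B\Subset\Omega$ is a disc containing both points, then $\psi T^n$ is defined on $B$ for large $n$, so the left side is at most $\varrho_B(\omega,\omega')$. Letting $B$ exhaust $\Omega$ proves the claim. Note that $\psi T^n\varphi(w)=g^n(w)$ for large $n$.

Fix $w\in\HH$ and put $\omega=\varphi(w)$. Let $N=T^{-k}\hat\gamma T^k$ be a non-trivial element of $G$. By \eqref{eq:ker} all $\theta^n(\gamma)$ are non-trivial, so
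\[
\ell(f^{n+k}\pi(w))\le\varrho_\HH(g^ng^kw,\,g^n\gamma g^kw)\to\varrho_\Omega(T^k\omega,\hat\gamma T^k\omega)=\varrho_\Omega(\omega,N\omega).
\]
By Lemma~\ref{lem:thick}, $\varrho_\Omega(\omega,N\omega)$ has a positive lower bound independent of $N$. So $G$ is trivial if $\Omega=\C$, and discrete if $\Omega=\HH$.

Properties (M1) and (M2) follow from those of $\varphi$. If $\Psi\pi(w)=\Psi\pi(w')$, then $\varphi(g^kw')=\varphi(\gamma g^kw)$ for some $k$ and $\gamma$. Hence $g^{m+k}w'=\theta^m(\gamma)g^{m+k}w$ for some $m$, which gives (M3). If a closed curve corresponds to $\gamma\in\Gamma$, then its images under $f^n$ and $\Psi$ correspond to $\theta^n(\gamma)$ and $\hat\gamma$. So the statement on curves is \eqref{eq:ker}.

In \eqref{eq:dist}, the inequality $\ge$ is the Schwarz--Pick Lemma for $\Psi$. For the converse, choose $\omega,\omega'$ over $\Psi(z),\Psi(z')$ with $\varrho_\Omega(\omega,\omega')=\varrho_X(\Psi(z),\Psi(z'))$. For large $n$ the points $\pi\psi T^n\omega$ form an orbit of $f$ and have images $\Psi(f^n(z))$ under $\Psi$. By (M3) they eventually equal $f^n(z)$. The same holds for $\omega'$ and $z'$, and \eqref{eq:dist0} completes the proof.
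\end{proof}

\begin{lem}\label{lem:section}
For every domain $D\Subset X$ there are $n\ge0$ and a holomorphic map $\tau:D\to U$ with $\Psi\tau=S^n$. Moreover, $\langle S\rangle$ is infinite and acts freely and properly discontinuously on $X$.
\end{lem}

\begin{proof}
Cover $\overline D$ by finitely many discs $B_i$, with $\overline{B_i}$ contained in a disc $B_i'$ that carries a branch $\beta_i$ of $\Pi^{-1}$ with relatively compact image. For large $n$, all the maps $\tau_i=\pi\psi T^n\beta_i$ are defined on $B_i'$, and $\Psi\tau_i=S^n$. By Lemma~\ref{lem:unique}$(b)$, for large $m$ the maps $f^m\tau_i$ agree on all the sets $\overline{B_i}\cap\overline{B_j}$. They glue to a map $\tau$ on $D$ with $\Psi\tau=S^{n+m}$.

The second assertion is clear if $X=\C$. If it fails for hyperbolic $X$, the Classification Theorem gives a non-empty compact set $K$ with $S(K)=K$. Take $\tau$ as above on a domain containing $K$. Near $K$ we have $\Psi f\tau=\Psi\tau S$, so $f^{m+1}\tau=f^m\tau S$ on $K$ for some $m$. Then $f^m\tau(K)$ is a compact $f$-invariant set, which is impossible.
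\end{proof}

\begin{prop}\label{prop:h}
There are an open set $E\subset X$ and a holomorphic map $h:E\to U$, such that $S(E)\subset E$, each compact subset of $X$ is mapped into $E$ by some iterate of $S$, and
\[
\Psi h=\id,\qquad hS=fh\qquad\text{on }E.
\]
If $U\subset\C$ and $f^n\to\infty$, we can require that all the sets $\{x\in E:|h(x)|\le R\}$ be relatively compact in $X$.
\end{prop}

\begin{proof}
Exhaust $X$ by domains $D_1\Subset D_2\Subset\cdots$ and put $E_j(n)=\bigcup_{k\ge n}S^k(D_j)$.

Fix $j$ and take $\tau:D_{j+1}\to U$ with $\Psi\tau=S^n$. Only finitely many of the compact sets $K_k=\overline{D_j}\cap S^{-k}(\overline{D_j})$, $k\ge0$, are non-empty, and near $K_k$ we have $\Psi\tau S^k=\Psi f^k\tau$. Replacing $(\tau,n)$ by $(f^m\tau,n+m)$ with $m$ large, we may assume that $\tau S^k=f^k\tau$ on $K_k$ for every $k$. Then
\[
h_j(S^{n+k}x)=f^k\tau(x),\qquad x\in D_j,\ k\ge0,
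\]
defines a holomorphic map on $E_j(n)$ with $\Psi h_j=\id$ and $h_jS=fh_j$.

We choose integers $n_j$ inductively, so large that $h_j$ is defined on $E_j(n_j)$ and the following holds. Let $i<j$. By Lemma~\ref{lem:unique}$(b)$, applied on one domain $S^k(D_i)$, the maps $h_i$ and $h_j$ coincide on $E_i(m)$ for some $m$. The set $E_i(n_i)\setminus E_i(m)$ is relatively compact, so by Lemma~\ref{lem:section} we can require that $E_j(n_j)$ miss it. With this choice the maps $h_j$ glue to a map $h$ on $E=\bigcup_jE_j(n_j)$.

If $f^n\to\infty$, then $\inf_{E_j(n)}|h_j|\to\infty$ as $n\to\infty$, and we require also that $|h_j|>j$ on $E_j(n_j)$. Then $\{|h|\le R\}$ is covered by finitely many sets $S^k(D_j)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\pr:X\to Y=X/\langle S\rangle$ be the projection. We first construct a smooth superharmonic function $u$ on $X$ with
\begin{equation}\label{eq:u}
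u\circ S=u+1,\qquad\{u\ge0\}\subset E.
\end{equation}
A partition of unity gives a smooth function $t:X\to\R$ with $t\circ S=t+1$. For the hyperbolic or Euclidean metric on $X$, the gradient and the Laplacian of $t$ descend to $Y$. The function
\[
t_0(y)=\sup\{t(x):\pr(x)=y,\ x\notin E\}
\]
is bounded above on compact subsets of $Y$. Indeed, such a subset lies in $\pr(K)$ with $K$ compact, and $S^n(K)\subset E$ for large $n$. It suffices to find a smooth function $\beta$ on $Y$ with $\beta>t_0$ and $\Delta\beta\ge\Delta t$, and to put $u=t-\beta\circ\pr$. If $Y$ is compact, then $\int_Y\Delta t=0$ by the divergence theorem, so we solve $\Delta\beta=\Delta t$ and add a large constant. Otherwise we take $\beta=\kappa\circ\beta_0$, where $\beta_0$ is a strictly subharmonic exhaustion function and $\kappa$ is convex and increases fast enough. This works because $\Delta\beta\ge\kappa'(\beta_0)\Delta\beta_0$.

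Let $I\subset X$ be an arc from a point $x_0$ to $S(x_0)$. For large $n_0$ the connected set $\bigcup_{n\ge n_0}S^n(I)$ lies in $\{u>0\}$. Let $A$ be the component of $\{u>0\}$ containing it. Every compact set lies in a compact connected set containing $x_0$, so it is mapped into $A$ by all large iterates of $S$. The set $S(\overline A)$ is connected, meets $A$, and lies in $\{u\ge1\}$. Hence
\[
S(\overline A)\subset A,\qquad\overline A\subset E,\qquad\bigcap_{n\ge1}S^n(\overline A)=\emptyset.
\]

Put $W=h(A)$. Then $W$ is a domain, $f(W)\subset W$, and both $\Psi|_W=h^{-1}$ and $f|_W=hS\Psi$ are univalent. Let $D\Subset U$ be a domain. For large $n$ we have $\Psi f^n(D)\subset A$, and the maps $h\Psi f^n$ and $f^n$ on $D$ have the same composition with $\Psi$. By Lemma~\ref{lem:unique}$(b)$, $f^{m+n}(D)=f^mh\Psi f^n(D)\subset W$ for some $m$. So $W$ is absorbing, and $(a)$ and $(b)$ hold.

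If $x_k\in A$ and $h(x_k)\to z\in U$, then $x_k\to\Psi(z)\in\overline A$ and $z=h\Psi(z)$. Hence the closure of $h(B)$ in $U$ is $h(\overline B)$ for every $B\subset A$, and
\[
f^n(\overline W)=h(S^n(\overline A))=\overline{f^n(W)}\subset h(S^{n-1}(A))=f^{n-1}(W).
\]
These sets have empty intersection, since $h$ is injective. If $U\subset\C$ and $f^n\to\infty$, then $h:\overline A\to\C$ is proper, so $\overline W$ is closed in $\C$. Thus $W$ is nice.

To prove $(c)$, take an eventually contractible closed curve in $W$. By Proposition~\ref{prop:model}, its image in $A$ lifts to a closed curve in $\Omega$. This lift lies in a component of $\{u\circ\Pi>0\}$, which projects into $A$. By the minimum principle the component contains the interior of each of its Jordan curves, so it is simply connected. Hence the image curve is contractible in $A$, and the original curve is contractible in $W$. The converse is obvious.

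Uniqueness follows from Lemma~\ref{lem:unique}$(a)$. Finally, let $U\subset\C$. Each domain $D\Subset X$ is embedded in $\C$ by $hS^n$ for large $n$. By Theorem~\ref{thm:maskit} we may assume that $X\subset\clC$ and $S$ is a M\"obius map. By Lemma~\ref{lem:section}, $S$ is parabolic or loxodromic and has no fixed point in $X$. A M\"obius change of coordinates gives the stated forms.
\end{proof}

\begin{proof}[Proof of Corollary A']
For an automorphism take $W=U$, and for a properly escaping map use Theorem A. In the remaining cases the iterates converge to an attracting fixed point in $U$, or some orbit $(z_n)$ converges to a puncture $\zeta$. In the latter case all iterates converge to $\zeta$ locally uniformly, as they stay at bounded distance from $z_n$. We check that $\zeta$ is then an attracting fixed point of an extension of $f$.

Let $P(w)=w+1$ generate the stabilizer corresponding to $\zeta$. Put $H=\{\Im w>1\}$ and $L=\varrho_U(z_0,z_1)$. After discarding finitely many terms, each $z_n$ lies in $\pi(H)$, and its preimages in $H$ are at distance greater than $L$ from $\bd H$. Choose $w_0\in H$ over $z_0$ and a lift $g$ with $\varrho_\HH(w_0,g(w_0))\le L$. By induction $g^n(w_0)\in H$, so $\Im g^n(w_0)\to\infty$. Both $P$ and $\theta(P)$ move $g(w_0)$ by less than $\mu$, so $\theta(P)\in\langle P\rangle$. Hence $g$ induces a self-map of the punctured disc $\HH/\langle P\rangle$ with an orbit tending to $0$. By the Schwarz Lemma its extension has an attracting fixed point at $0$, and it represents $f$ near $\zeta$.

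If the derivative at the fixed point is non-zero, a small disc or punctured disc in the Koenigs coordinate is absorbing, and $f$ is univalent on it. If the derivative is zero, every absorbing domain contains a small circle in the B\"ottcher coordinate, on which $f$ is not injective.
\end{proof}

\section{Simply connected absorbing domains: Proof of Theorem B}\label{sec:B}

We keep the notation of Section~\ref{sec:A}. By \eqref{eq:dist},
\begin{equation}\label{eq:sigma}
\sigma_k=\delta_k\circ\Psi,\qquad\text{where }\delta_k(x)=\varrho_X(x,S^k(x)).
\end{equation}
Since $\delta_k$ is $S$-invariant, (M2) shows that $\sigma_k$ and $\delta_k$ take the same values.

\begin{lem}\label{lem:lifts}
If $X=\C$, then all lifts of $f$ are of parabolic~I type. If $X$ is hyperbolic, then the M\"obius maps associated with the lifts of $f$ by Cowen's Theorem are, up to conjugacy, exactly the elements of the coset $GT$.
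\end{lem}

\begin{proof}
The lifts are the maps $g'=\gamma g$ with $\gamma\in\Gamma$. Apply Proposition~\ref{prop:model} to $g'$ and its data $(\Omega',T',\varphi')$. By Lemma~\ref{lem:unique}$(a)$ the resulting model is isomorphic to $(X,S,\Psi)$. The isomorphism lifts to an isomorphism $\tilde J:\Omega\to\Omega'$ with $\tilde J\varphi=\varphi'$. Then $T'\tilde J\varphi=\varphi'\gamma g=\tilde J\hat\gamma T\varphi$, so $T'=\tilde J\hat\gamma T\tilde J^{-1}$. Conversely, if $N=T^{-n}\hat\gamma T^n\in G$, then $NT$ is conjugate by $T^n$ to $\hat\gamma T$.
\end{proof}

Suppose that $X$ is hyperbolic. By Lemma~\ref{lem:section}, $\Lambda=\langle G,T\rangle$ is a torsion-free Fuchsian group, namely the deck group of $\HH\to Y$. There is a homomorphism $\chi:\Lambda\to\Z$ with kernel $G$ and $\chi(T)=1$. The coset $GT=\chi^{-1}(1)$ is invariant under conjugation in $\Lambda$, and
\begin{equation}\label{eq:min}
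\delta_1(\Pi(\omega))=\min_{M\in GT}\varrho_\HH(\omega,M\omega).
\end{equation}

\begin{lem}\label{lem:trace}
Let $X$ be hyperbolic.
\begin{itemize}
\item[$(a)$] A cyclic subgroup of $\Lambda$ containing an element of $GT$ contains no other element of $GT$ and no non-trivial element of $G$. In particular, an element of $GT$ never shares a fixed point with a non-trivial element of $G$.
\item[$(b)$] If $G$ is non-trivial, then the traces of the elements of $GT$ are unbounded.
\end{itemize}
\end{lem}

\begin{proof}
$(a)$ The homomorphism $\chi$ is non-zero on this subgroup, hence injective on it. Stabilizers of boundary points are cyclic.

$(b)$ Take $N\in G\setminus\{\id\}$. After a conjugation,
\[
N=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\ s>1,\quad\text{or}\quad N=\begin{pmatrix}1&\pm1\\0&1\end{pmatrix};\qquad T=\begin{pmatrix}a&b\\c&d\end{pmatrix},\ |a+d|\ge2.
\]
The trace of $N^nT$ is $as^n+ds^{-n}$ in the first case. In the second it is $a+d\pm nc$, and $c\ne0$ by $(a)$. In both cases it is unbounded as $n$ ranges over $\Z$.
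\end{proof}

\begin{proof}[Proof of Theorem B]
If $X=\C$, then $\sigma_1\equiv0$ and all closed curves are eventually contractible. So $(a)$--$(e)$ all hold, by Theorem A$(c)$ and Lemma~\ref{lem:lifts}. Assume that $X$ is hyperbolic. We show that each of $(a)$--$(e)$ is equivalent to $G$ being trivial.

If $G$ is trivial, then all closed curves are eventually contractible, and Theorem A$(c)$ gives $(b)$ and $(a)$. Lemma~\ref{lem:lifts} gives $(c)$ and $(d)$. Also $\sigma_1=\varrho_\HH(\Psi,T\Psi)$ is real-analytic, since $T$ has no fixed point in $\HH$.

Now let $G$ be non-trivial. Then so is $\hat\Gamma$, and by \eqref{eq:ker} some closed curve is not eventually contractible. Hence $(a)$ and $(b)$ fail. An element with multiplier $\alpha$ has trace $\pm(\alpha^{1/2}+\alpha^{-1/2})$, so $(c)$ and $(d)$ fail by Lemmas~\ref{lem:lifts} and~\ref{lem:trace}$(b)$.

Suppose that $(e)$ holds. Then $\delta_1=\sigma_1\circ h$ is real-analytic on $A$, and so on $X$ by invariance. By \eqref{eq:min} and Baire's theorem, there is $M_0\in GT$ with $\delta_1(\Pi(\omega))=\varrho_\HH(\omega,M_0\omega)$ on an open set, and hence on all of $\HH$. By Lemma~\ref{lem:trace}$(b)$ there is a hyperbolic $M\in GT\setminus\{M_0\}$. On the axis of $M$, the function $\varrho_\HH(\omega,M_0\omega)\le\varrho_\HH(\omega,M\omega)$ is bounded, so $M_0$ fixes the endpoints of this axis. This contradicts Lemma~\ref{lem:trace}$(a)$.

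Next, take a closed curve in $U$ on which $\sigma_1<\mu$. Lift its image under $\Psi$ to a path $\omega:[0,1]\to\HH$, so that $\omega(1)=N\omega(0)$ with $N\in G$. By \eqref{eq:min}, for each $t$ some element of $GT$ moves $\omega(t)$ by less than $\mu$. This element is unique, by the Margulis Lemma and Lemma~\ref{lem:trace}$(a)$. It is therefore locally constant in $t$, and equal to a fixed $M$. The element $NMN^{-1}\in GT$ also moves $\omega(1)$ by less than $\mu$, so $NMN^{-1}=M$. By Lemma~\ref{lem:trace}$(a)$, $N=\id$, and the curve is eventually contractible by Proposition~\ref{prop:model}.

To see that $\mu$ is optimal, let $f$ be any map with model $X=\C\setminus\Z$, $S(x)=x+1$. By Theorem D, whose proof does not use this section, this occurs in a Baker domain. The map $e^{2\pi ix}$ identifies $Y$ with $\C\setminus\{0,1\}$. So we may assume that $\Lambda$ is freely generated by
\[
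P(\omega)=\omega+2,\qquad Q(\omega)=\frac\omega{2\omega+1},
\]
corresponding to the punctures $0$ and $\infty$. Then $\chi(P),\chi(Q)\in\{1,-1\}$. By \eqref{eq:disp}, $P^{\pm1}$ moves each point of the horocycle $\{\Im\omega=1\}$ by exactly $\mu$, and $Q^{\pm1}$ does the same on the horocycle $\{\Im(-1/\omega)=1\}$. Both horocycles pass through $i$. Thus the $\Lambda$-invariant set $\{\delta_1\circ\Pi\le\mu\}$ contains paths from $i$ to $P(i)$ and to $Q(i)$. It therefore contains a path from $i$ to $N(i)$, where $N=PQP^{-1}Q^{-1}\in G\setminus\{\id\}$. This path projects to a non-contractible closed curve in $X$. For large $n$, the image of that curve under $hS^n$ is a closed curve in $U$ on which $\sigma_1\le\mu$, and it is not eventually contractible.
\end{proof}

\section{Characterization of the three types: Proof of Theorem C}\label{sec:C}

In this section $U\subset\C$, and $X\subset\C$ and $S$ are normalized as in Theorem A. We start with two lower bounds for the metric of a hyperbolic $X$.

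Let $S(x)=\lambda x$. Then $0\notin X$, and $X$ is contained in $X_0=\C\setminus(\{0\}\cup\{\lambda^nb:n\in\Z\})$ for some $b\ne0$. The function $|x|\varrho_{X_0}(x)$ descends to a once-punctured torus and tends to $\infty$ at the puncture, so it is bounded below by some $c>0$. Hence
\begin{equation}\label{eq:lox}
\delta_k(x)\ge ck\log|\lambda|,\qquad x\in X.
\end{equation}

Let $S(x)=x+1$ and $b\in\C\setminus X$. The map $e^{2\pi i(x-b)}$ sends $X$ into $\C\setminus\{0,1\}$. Since $C_0<2\pi$, Theorem~\ref{thm:hempel} gives
\begin{equation}\label{eq:dens}
\varrho_X(x)\ge\frac1{1+|\Im(x-b)|}.
\end{equation}
So the map $x\mapsto\Re x+i(1+|\Im(x-b)|)$ from $X$ to $\HH$ does not increase hyperbolic lengths, and \eqref{eq:disp} yields
\begin{equation}\label{eq:par}
\sinh\frac{\delta_k(x)}2\ge\frac k{2(1+|\Im(x-b)|)}.
\end{equation}

\begin{lem}\label{lem:growth}
If $S(x)=x+1$ and $X$ contains no horizontal half-plane, then $\delta_k(x)-2\log k\to+\infty$ for every $x\in X$.
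\end{lem}

\begin{proof}
Fix $x\in X$ and $R\ge2$. The closed hyperbolic disc of radius $R$ about $x$ is compact, so it lies in a strip $\{\Im b_-<\Im y<\Im b_+\}$ with $b_\pm\in\C\setminus X$. By \eqref{eq:dens}, $1/\varrho_X$ is at most some constant $C$ in this strip.

Let $y\in X$ with $\Im y\ge\Im b_+$. A path from $x$ to $y$ has length at least $R$ before it reaches the upper edge of the strip. By \eqref{eq:dens}, the rest of it has length at least $\log(1+\Im(y-b_+))\ge-\log\varrho_X(y)$. The same argument applies below the strip, so
\[
\frac1{\varrho_X(y)}\le C+e^{\varrho_X(x,y)-R},\qquad y\in X.
\]
By invariance, this also holds with $x+k$ in place of $x$. Integrate $1/\varrho_X$ with respect to hyperbolic arc length along a shortest geodesic from $x$ to $x+k$, whose length is $L=\delta_k(x)$. The integral is the Euclidean length of the geodesic, so
\[
k\le CL+2\int_0^{L/2}e^{s-R}\,ds\le CL+2e^{L/2-R}.
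\]
If $L\le2\log k+R$, this gives $k\le C(2\log k+R)+2e^{-1}k$, which is false for large $k$. As $R$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
We distinguish three cases for the model, and find the type and the growth of $\sigma_k$ in each. This will prove $(a)$--$(c)$. Put $x=\Psi(z)$, so that $\sigma_k(z)=\delta_k(x)$.

If $X=\C$, then $f$ is of parabolic~I type and $\sigma_k\equiv0$.

Suppose that $S$ is the translation and $X\ne\C$ contains a half-plane $H$, which is then horizontal. For a fixed $y\in H$,
\[
\delta_k(x)\le2\varrho_X(x,y)+\varrho_H(y,y+k)=2\log k+O(1).
\]
With \eqref{eq:par}, this shows that $\sigma_k(z)-2\log k$ is bounded. The inclusion $H\to X$ lifts to a map $\iota:H\to\HH$, and $\iota(y+1)=M\iota(y)$ on $H$ for some $M\in GT$. Since $\inf_{y\in H}\varrho_H(y,y+1)=0$, the element $M$ is parabolic. By Lemma~\ref{lem:lifts}, $f$ is of parabolic~II type.

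In the remaining case $\sigma_k(z)-2\log k\to+\infty$, by \eqref{eq:lox} or Lemma~\ref{lem:growth}. A parabolic $M\in GT$ would give $\delta_k(x)\le\varrho_\HH(\omega,M^k\omega)=2\log k+O(1)$, where $\Pi(\omega)=x$. So all lifts are of hyperbolic type.

For the Euclidean statements we use the univalence of $h$. If $S(x)=x+1$, $r\ge2$ and $\D(x,r)\subset A$, then Koebe's theorems give $|h(x+1)-h(x)|\le4|h'(x)|$ and $\dist(h(x),\bd U)\ge r|h'(x)|/4$. Hence
\begin{equation}\label{eq:koebe}
q(h(x))\le16/r.
\end{equation}

We now prove $(e)$. If $f$ is of parabolic type, then $S$ is the translation and $X$ contains a horizontal half-plane, say $\{\Im x>c\}$. Since $A$ is absorbing, there is a continuous real function $\xi$ such that $\D(x(r),r)\subset A$ for $x(r)=\xi(r)+i(c+2r)$ and all $r\ge2$. By \eqref{eq:koebe}, $q\to0$ along the curve $h(x(r))$. If $q\to0$ along a curve, then so does $\varrho_U(f(\zeta),\zeta)$, by comparison with the disc $\D(\zeta,\dist(\zeta,\bd U))$.

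Finally, suppose that $\varrho_U(f(\zeta),\zeta)\to0$ along a curve, and that $X\ne\C$. Then $\delta_1\to0$ along the image $x(t)$ of this curve under $\Psi$. By \eqref{eq:lox}, $S$ is the translation. By \eqref{eq:par}, the distance from $\Im x(t)$ to the set $\Im(\C\setminus X)$ tends to $\infty$. By continuity, $\Im x(t)$ eventually stays in one complementary interval of the closure of this set, and that interval is unbounded. So $X$ contains a half-plane, and $f$ is of parabolic~II type.

It remains to prove $(d)$. If $X=\C$, then $\sigma_1\equiv0$, and $q\circ f^n\to0$ by \eqref{eq:koebe}, because $f^n(z)=h(\Psi(z)+n)$ for large $n$. Let $X$ be hyperbolic, and take $b\in\bd X$ with $S(b)\ne b$. As $x\to b$ in $X$,
\[
\delta_1(x)\ge\varrho_{\C\setminus\{b,S(b)\}}(x,S(x))\to\infty,
\]
so $\sigma_1$ is unbounded.

Suppose, for a contradiction, that $\limsup_nq\circ f^n\le C$ on $U$. Fix $x_0\in X$, and for large $n$ choose affine maps $L_n$ such that $H_n=L_nhS^n$ satisfies $H_n(x_0)=0$ and $H_n'(x_0)=1$. On each domain $D\Subset X$ the maps $H_n$ are defined and univalent for large $n$. Passing to a subsequence, they converge to a univalent map $H:X\to\C$. Put $X'=H(X)$ and $U_n=L_n(U)$. We claim that for each $x\in X$,
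\begin{equation}\label{eq:kernel}
\limsup_{n\to\infty}\dist(H_n(x),\bd U_n)\le r:=\dist(H(x),\bd X').
\end{equation}
Otherwise a disc $B=\D(H(x),r')$ with $r'>r$ lies in infinitely many $U_n$. Let $H(y)\in\D(H(x),r)$. The Schwarz--Pick Lemma for $S^{-n}\Psi L_n^{-1}:B\to X$ gives, in the limit,
\[
\varrho_{X'}(H(x),H(y))=\varrho_X(x,y)\le\varrho_B(H(x),H(y)).
\]
So $\D(H(x),r)$ is hyperbolically bounded in $X'$. This is impossible, since its closure meets $\bd X'$, and \eqref{eq:kernel} follows.

For large $n$ the points $hS^n(x)$ form an orbit of $f$, and
\[
q(hS^n(x))=\frac{|H_n(S(x))-H_n(x)|}{\dist(H_n(x),\bd U_n)}.
\]
By \eqref{eq:kernel}, the automorphism $F=HSH^{-1}$ of $X'$ satisfies $|F(w)-w|\le C\dist(w,\bd X')$. So $F$ extends by the identity on $\C\setminus X'$ to a continuous bijection of $\C$. By Rad\'o's theorem applied to $F(w)-w$, the extension is entire, and hence affine. It fixes the set $\C\setminus X'$, which has at least two points. Thus $S=\id$, a contradiction.
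\end{proof}

\section{Examples: Proof of Theorem D}\label{sec:ex}

Let $X$ and $S$ be as in Theorem D, and put $\lambda=1$ if $S$ is the translation. Note that $X$ contains no fixed point of $S$. Choose finite sets $B_1\subset B_2\subset\cdots$ whose union is a dense subset of $\C\setminus X$, such that $B_1$ has at least two points and no $B_j$ contains a fixed point of $S$. Take integers $m_j\to\infty$ such that the sets
\[
\PP_j=S^{m_j}(B_j)\subset\C\setminus X
\]
are pairwise disjoint and tend to $\infty$, and numbers $a_j>0$ with $\sum_ja_j\#B_j<\infty$. Set $\PP=\bigcup_j\PP_j$ and
\begin{equation}\label{eq:f}
f=S+e,\qquad e(z)=\sum_{j\ge1}\sum_{p\in\PP_j}\frac{a_j}{(z-p)^2}.
\end{equation}
This is a transcendental meromorphic map. For a compact set $K\subset X$ there is a constant $C_K$ such that
\begin{equation}\label{eq:sum}
\sum_{n\ge0}|\lambda|^{-n}\dist(S^n(K),p)^{-2}\le C_K\qquad\text{for all }p\in\C\setminus X.
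\end{equation}
Indeed, $\dist(S^n(K),p)\ge\dist(K,\C\setminus X)>0$, which suffices if $|\lambda|>1$. For the translation we also use $\dist(K+n,p)\ge|n-\Re p|-\max_{x\in K}|x|$.

\begin{prop}\label{prop:real}
Every map \eqref{eq:f} has an invariant Baker domain $U$ with model $(X,S,\Psi)$, where $\Psi=\lim_{j\to\infty}S^{-m_j}f^{m_j}$. Each compact subset of $X$ is mapped into $U$ by all large iterates of $S$.
\end{prop}

\begin{proof}
On $X$ consider the maps
\[
F_n=S^{-n-1}fS^n=\id+\lambda^{-n-1}e\circ S^n.
\]
By \eqref{eq:sum}, $\sum_n\sup_K|F_n-\id|<\infty$ for each compact $K\subset X$. Let $D\Subset X$ be a domain and let $K\subset X$ be a compact neighbourhood of $\overline D$. For large $n$, all the compositions
\[
F_{n+k-1}\circ\dots\circ F_n=S^{-n-k}f^kS^n,\qquad k\ge1,
\]
map $D$ into $K$. As $k\to\infty$ they converge uniformly on $D$ to a map $\Phi_n$, and $\Phi_n\to\id$ uniformly on $D$ as $n\to\infty$. In particular $f^k\to\infty$ uniformly on $S^n(D)$, so $S^n(D)$ lies in the Fatou set.

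We may assume that $D$ contains a fixed pair of points $x_0,S(x_0)$. Then consecutive sets $S^n(D)$ overlap, so for large $n$ they lie in one Fatou component $U$, which does not depend on $D$. Since $f(S^nx_0)=S^{n+1}F_n(x_0)\in S^{n+1}(D)$ for large $n$, the component $U$ is an invariant Baker domain.

As $U$ is invariant and contains no pole, the map $S^{-m_j}f^{m_j}$ omits $B_j$ on $U$. By Montel's theorem these maps form a normal family. On $S^n(D)$ the full sequence $S^{-m}f^m$ converges to $S^n\Phi_nS^{-n}$. By Vitali's theorem, $S^{-m_j}f^{m_j}$ converges on $U$ to a non-constant holomorphic map $\Psi$, with $S^{-n}\Psi S^n=\Phi_n$ on $D$. Property (M1) holds on $S^n(D)$, and hence on $U$. By Hurwitz's theorem, the open set $\Psi(U)$ misses every $B_j$, so $\Psi(U)\subset X$.

Since $\Phi_n\to\id$, each point of $X$ lies in the image of $S^{-n}\Psi S^n$ for large $n$. This gives (M2). To prove (M3), let $\Psi(z)=\Psi(z')=x$. The points $y_j=S^{-m_j}f^{m_j}(z)$ and $y_j'=S^{-m_j}f^{m_j}(z')$ tend to $x$, and $\Phi_{m_j}(y_j)=x=\Phi_{m_j}(y_j')$. For large $n$, $\Phi_n$ is injective on a fixed neighbourhood of $x$. Hence $y_j=y_j'$ for large $j$.
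\end{proof}

\begin{proof}[Proof of Theorem D]
The first assertion is Proposition~\ref{prop:real}. The second follows because the $m_j$ may increase as fast as we like.

Suppose that $X$ is the interior of its closure. Then we can take $B_j\subset\C\setminus\overline X$. The numbers $d_j=\min\{1,\dist(B_j,X)\}$ are positive and non-increasing, and $\dist(\PP_j,X)\ge d_j$. The function
\[
\varepsilon_j(x)=\sum_{p\in\PP_j}\sum_{n\ge0}|\lambda|^{-n}|S^n(x)-p|^{-2}
\]
is bounded on $X$. It tends to $0$ as $\Re x\to+\infty$ if $\lambda=1$, and as $|x|\to\infty$ if $|\lambda|>1$. So at the $j$-th step we can choose first $m_j$ large and then $a_j$ small, such that in addition to the earlier requirements
\begin{align*}
8a_i\varepsilon_i(x)&\le2^{-i}d_j&&\text{for }i<j\text{ and }x\in X\text{ with }\dist(x,\PP_j)\le1,\\
8a_j\varepsilon_j(x)&\le2^{-j}d_j&&\text{for }x\in X.
\end{align*}
Put $\varepsilon=\sum_ia_i\varepsilon_i$. Then $8\varepsilon\le1$ on $X$, and $8\varepsilon(x)\le d_j$ whenever $\dist(x,\PP_j)\le1$. Hence
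\[
8\varepsilon(x)\le\dist(x,\PP),\qquad x\in X.
\]

Let $\mathcal K$ be the set of holomorphic functions $v$ on $X$ with $|v|\le4\varepsilon$. It is convex, and compact for locally uniform convergence. For $v\in\mathcal K$, $y\in X$ and $p\in\PP$ we have $|y+v(y)-p|\ge|y-p|/2$. Therefore the formula
\[
(\mathcal Tv)(x)=-\sum_{n\ge0}\lambda^{-n-1}e\bigl(S^n(x)+v(S^n(x))\bigr)
\]
defines a map $\mathcal T:\mathcal K\to\mathcal K$. By \eqref{eq:sum} the series converges locally uniformly in $x$ and uniformly in $v$, so $\mathcal T$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point $v$.

Put $\tilde h=\id+v$. The fixed point equation gives $v\circ S=\lambda v+e\circ\tilde h$, which means that $f\tilde h=\tilde hS$ on $X$. Moreover,
\[
S^{-n}\tilde hS^n=\id+\lambda^{-n}v\circ S^n\to\id,
\]
since $|\lambda|^{-n}\varepsilon(S^n(x))$ is the tail of the convergent series defining $\varepsilon(x)$. So for each $x\in X$ the point $f^n\tilde h(x)=\tilde hS^n(x)$ lies in $U$ for large $n$. Thus the connected set $\tilde h(X)$ lies in the Fatou set and meets $U$, and hence $\tilde h(X)\subset U$. Also $\Psi\tilde h=\lim_jS^{-m_j}\tilde hS^{m_j}=\id$. It follows that $\tilde h\Psi=\id$ on the open set $\tilde h(X)$, and so on $U$. Therefore $\Psi:U\to X$ is an isomorphism.
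\end{proof}

\begin{proof}[Proof of Corollary D']
By (M2) and (M3), the map $\pr\circ\Psi$ identifies the space of grand orbits with $Y=X/\langle S\rangle$. By Theorem A, $Y$ is a domain in a cylinder or a proper subdomain of a torus. It has a connected infinite cyclic covering, so it is not simply connected.

Conversely, let $Y$ be non-compact and not simply connected. If $Y$ has genus $0$, we may assume that $Y\subset\C\setminus\{0\}$ and that some Jordan curve in $Y$ surrounds $0$. Then $X=\{x:e^{2\pi ix}\in Y\}$ is connected and invariant under $x\mapsto x+1$. If $Y$ has genus $1$, then by \cite{bochner} it embeds in a torus $(\C\setminus\{0\})/\langle\lambda\rangle$. It contains two closed curves with intersection number $1$, and these generate the fundamental group of the torus. So the preimage $X$ of $Y$ in $\C\setminus\{0\}$ is connected, and it is hyperbolic. In both cases we apply Theorem D, or use Fatou's map if $X=\C$.
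\end{proof}

\begin{rem}\label{rem:question}
Take $S(x)=x+1$ and
\[
X=\C\setminus\{m+in|n|:m,n\in\Z\}.
\]
This domain contains arbitrarily wide horizontal strips, but no half-plane. In the Baker domain given by Theorem D, all lifts are of hyperbolic type by Theorem C. On the other hand, $\inf\sigma_1=0$ by \eqref{eq:sigma}, and $\inf_z\limsup_nq(f^n(z))=0$ by \eqref{eq:koebe}. So neither the sufficient condition for hyperbolic type in \cite{bfjk2} nor K\"onig's Euclidean condition $\inf q>0$ is necessary in general. The meaning of the first condition is given by \eqref{eq:min} and Lemma~\ref{lem:lifts}: for every properly escaping map,
\[
\inf_{z\in U}\sigma_1(z)=\inf\{\log\alpha(g):g\text{ is a lift of }f\}.
\]
\end{rem}

\end{document}
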